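\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\up}[1]{^{\uparrow #1}}

\title{Minimal free extensions, and a minimal sofic shift on $\SL_n(\Q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a group-theoretic condition on a pair $K \leq G$ under which some infinite $K$-subshift has a minimal free extension to $G$. The condition characterizes a strong form of minimality for all pairs, and minimality itself for many, including all commensurated ICC subgroups. We deduce that $\SL_n(k)$ admits an infinite minimal sofic shift for every $n \geq 4$ and every infinite finitely generated field $k$, and that such shifts accumulate at the full shift. We also obtain examples on $\mathrm{SO}_3(\Q)$ and on a metabelian group. None of these groups is finitely generated.
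\end{abstract}

\section{Introduction}

Let $K \leq G$ be countable groups and let $Y \subseteq A^K$ be a subshift. The \emph{free extension} $Y\up{G} \subseteq A^G$, also called the induction or co-induction, is obtained by placing independent points of $Y$ on the left cosets of $K$. A sofic shift is described by finitely many group elements, so it is always a free extension from a finitely generated subgroup.

Independence of cosets works against minimality. Doucha, Melleray and Tsankov asked whether a nontrivial sofic shift can be minimal at all when the group is not finitely generated \cite[Question~7.18]{DoMeTs25}. Salo showed that it can \cite{Sa25}. His group has the form $(F_4 \times F_2) \rtimes F_\infty$, and is designed around the action of Thompson's $V$ on Cantor space. The example raises two questions.

\begin{question}
\label{q:Pairs}
For which pairs $K \leq G$ is there an infinite $K$-subshift whose free extension to $G$ is minimal?
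\end{question}

\begin{question}
\label{q:Natural}
Do infinite minimal sofic shifts exist on classical groups that are not finitely generated?
\end{question}

Our answers are in terms of the following subgroup. For a finite nonempty set $T \subseteq G$, put $K_T = \bigcap_{t \in T} tKt^{-1}$, and let
\[ C(G,K) = \{ g \in G \;:\; g \mbox{ centralizes a finite-index subgroup of some } K_T \}. \]
The group $K_T$ fixes the cosets $tK$ for $t \in T$, so it acts on the configurations of $Y\up{G}$ restricted to $TK$. We call $Y\up{G}$ \emph{strongly minimal} if all of these actions are minimal.

\begin{theorem}
\label{thm:Criterion}
Let $K$ be a proper subgroup of a countable group $G$, and consider the following conditions.
\begin{enumerate}
\item[(i)] $C(G,K) \leq K$.
\item[(ii)] Some infinite $K$-subshift has a strongly minimal free extension to $G$.
\item[(iii)] Some infinite $K$-subshift has a minimal free extension to $G$.
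\end{enumerate}
Then (i) and (ii) are equivalent, and they imply (iii). If $C(G,K) \cap K$ is finite, then all three are equivalent.
\end{theorem}

If $K$ is commensurated in $G$, then $C(G,K)$ consists of the elements with finitely many $K$-conjugates. If $K$ is also ICC (its nontrivial conjugacy classes are infinite), then $C(G,K) \cap K$ is trivial. For such subgroups Question~\ref{q:Pairs} has a simple answer: a minimal free extension exists exactly when $K$ is not a retract of a strictly larger subgroup (Corollary~\ref{cor:Retract}).

The construction is algorithmic, so simulation theorems make its output sofic. The terms in the next statement are defined in Section~\ref{sec:Simulation}.

\begin{theorem}
\label{thm:Sofic}
Let $G$ be a computable group with a proper finitely generated subgroup $K$ such that $C(G,K) \leq K$. Then $G \times \Z^2$ admits an infinite minimal sofic shift. If $K$ is self-simulable, then so does $G$.
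\end{theorem}

Here $K$ need not be normal, or even commensurated. This is what allows us to answer Question~\ref{q:Natural}.

\begin{theorem}
\label{thm:SL}
Let $k$ be an infinite field which is finitely generated as a field, and let $n \geq 4$. Then $\SL_n(k)$, which is not finitely generated, admits an infinite minimal sofic shift. Moreover, for every alphabet $A$ with $|A| \geq 2$ and every finite $F \subseteq \SL_n(k)$, there is one in which every pattern of $A^F$ appears.
\end{theorem}

This applies for instance to the simple group $\SL_5(\Q)$. In contrast, the only minimal sofic shifts on $\GL_n(\Q)$, and on $\SL_n(k)$ for $k$ of infinite transcendence degree, are singletons (Corollary~\ref{cor:None}). Theorem~\ref{thm:Semisimple} treats general semisimple groups over $\Q$, and gives an example on $\mathrm{SO}_3(\Q)$. Corollary~\ref{cor:Affine} gives one on the metabelian group $(\Q \rtimes \Q^\times) \times \Z^2$.\footnote{The introduction of \cite{Sa25} lists amenable groups among those excluded by \cite{DoMeTs25}. The argument there excludes nontrivial minimal sofic shifts for locally finite groups. For general amenable groups that are not finitely generated, what is excluded is a generic action.}

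We take two ideas from \cite{Sa25}: minimality of a free extension follows from disjointness of twisted copies of $Y$, and soficity can be left to the simulation theorems of \cite{Ba19,BaSaSa21}. In place of Thompson's $V$ we use a decreasing sequence of strongly irreducible subshifts, as in \cite{FrTaVa19,GlTsWeZu21,FrSeZu22}. The closest construction is that of Frisch, Seward and Zucker \cite{FrSeZu22}, who make prescribed subgroups act minimally on a single copy of the subshift (see also \cite{BeFr25}).

Our task is harder because a subgroup must act minimally on $m$ copies of the \emph{same} subshift, through $m$ different embeddings. Whatever we write into the subshift for the sake of one coordinate also appears in all the others, where it may be in the way. Lemma~\ref{lem:Markers}, the main step, resolves this by ranking the coordinates. Condition (i) lets us shape the markers of each rank so that they can erase only a few of the markers of lower rank.

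We do not obtain subshifts of finite type, and we leave the following open.

\begin{question}
Does $\SL_n(\Q)$ admit an infinite minimal subshift of finite type for some $n$?
\end{question}

\subsection{Motivation 1: generic actions}

Doucha proved that a countable group has a comeager conjugacy class of actions on Cantor space exactly when its projectively isolated subshifts are dense \cite{Do24}. For a group that is not finitely generated, these are the minimal sofic shifts \cite{DoMeTs25}. One would therefore like to know which subshifts are limits of minimal sofic shifts.

Theorem~\ref{thm:SL} shows that the full shift can be such a limit. The same proof approximates any strongly irreducible subshift of $K$ with a decidable language, see Theorem~\ref{thm:Construction}. This stops short of density, and we do not decide whether a group that is not finitely generated can have a generic action.

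\subsection{Motivation 2: dynamics forced by the position of a subgroup}

Barbieri characterized strong aperiodicity of a free extension in terms of the way $K$ sits in $G$ \cite{Ba23}. Theorem~\ref{thm:Criterion} is a result of the same kind for minimality. For semidirect products, it determines exactly which countable groups $\Phi$ of automorphisms allow the minimal $\Phi$-joinings of \cite{Sa25} (Corollary~\ref{cor:Joinings}).

\section{Definitions}

A countable group $G$ acts on $A^G$, for a finite alphabet $A$, by $(gx)_h = x_{g^{-1}h}$. \emph{Subshifts} are nonempty closed invariant sets. A \emph{block map} is a continuous equivariant map between subshifts. An \emph{SFT} is a subshift defined by finitely many forbidden patterns, and a \emph{sofic shift} is the image of an SFT under a block map. For finite $F \subseteq G$ we write $\lang_F(X) = \{x|F : x \in X\}$. We say that $x$ \emph{has the pattern $p \in A^F$ at $h$} if $(h^{-1}x)|F = p$.

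For $K \leq G$ and a subshift $Y \subseteq A^K$, the free extension is
\[ Y\up{G} = \{ x \in A^G \;:\; (g^{-1}x)|K \in Y \mbox{ for all } g \in G \}. \]
As $t$ ranges over a left transversal of $K$, the \emph{coordinates} $(t^{-1}x)|K$ can be chosen independently in $Y$. In particular, free extension preserves strict inclusions. For $K \leq L \leq G$ we have $(Y\up{L})\up{G} = Y\up{G}$.

The free extension of a sofic shift is sofic, with the same forbidden patterns and the same local rule. Conversely, a sofic shift on $G$ is a free extension from every subgroup containing the finitely many elements that occur in these data.

Let $T = \{t_1, \ldots, t_m\}$, where the cosets $t_iK$ are distinct. In the coordinates at $t_1, \ldots, t_m$, an element $g \in K_T$ acts on $Y^m$ by
\begin{equation}
\label{eq:Action}
g \cdot (y^1, \ldots, y^m) = (\phi_1(g)y^1, \ldots, \phi_m(g)y^m), \qquad \phi_i(g) = t_i^{-1}gt_i \in K.
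\end{equation}
So $Y\up{G}$ is strongly minimal if and only if all the actions \eqref{eq:Action} are minimal. Strong minimality implies minimality, because a cylinder depends on finitely many coordinates.

The set $C(G,K)$ is a normal subgroup of $G$, since $K_T \cap K_{T'} = K_{T \cup T'}$ and $gK_Tg^{-1} = K_{gT}$. If some $K_T$ is finite, then $C(G,K) = G$.

\section{Decidable subshifts and self-simulability}
\label{sec:Simulation}

An infinite group is \emph{computable} if it is isomorphic to a group on the set $\N$ with computable multiplication. A finitely generated subgroup $K$ of a computable group has decidable word problem, and membership in $K$ is semidecidable.

Let $K$ be finitely generated with decidable word problem. A $K$-subshift $X$ is \emph{decidable} if $\lang_F(X)$ can be computed from $F$. After a computable enumeration of $K$, a decidable subshift is an effectively closed action in the sense of \cite{BaSaSa21}. A finitely generated group is \emph{self-simulable} if each of its effectively closed actions is a factor of an SFT. Thus, if $K$ is self-simulable, its decidable subshifts are sofic.

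We use the following results of Barbieri, Sablik and Salo \cite{BaSaSa21}.

\begin{lemma}
\label{lem:SelfSim}
\begin{enumerate}
\item[(a)] The direct product of two finitely generated non-amenable groups is self-simulable.
\item[(b)] Let $K$ be finitely generated and recursively presented, with a self-simulable subgroup $\Delta$. If $\Delta \cap s \Delta s^{-1}$ is non-amenable for each $s$ in some finite generating set of $K$, then $K$ is self-simulable.
\item[(c)] Among finitely presented groups, self-simulability is invariant under quasi-isometry.
\end{enumerate}
\end{lemma}

We also use a special case of Barbieri's simulation theorem \cite{Ba19}. The \emph{pullback} of a $K$-subshift to $K \times \Z^2$ is obtained by making its points constant along $\Z^2$.

\begin{lemma}
\label{lem:Pullback}
Let $K$ be infinite and finitely generated, with decidable word problem. The pullback of a decidable $K$-subshift to $K \times \Z^2$ is sofic.
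\end{lemma}

\section{Obstructions to minimality}

Both of our obstructions are invariant sets built from a diagonal.

\begin{lemma}
\label{lem:Necessary}
If $Y$ is infinite and $Y\up{G}$ is strongly minimal, then $C(G,K) \leq K$.
\end{lemma}

\begin{proof}
Suppose that $g \notin K$ centralizes a finite-index subgroup $S_0$ of $K_T$. Enlarging $T$, shrinking $S_0$ and changing coset representatives, we may assume that $t_1 = 1$ and $t_2 = g$. The action \eqref{eq:Action} is minimal on the first two coordinates $Y \times Y$, and $S_0$ preserves the diagonal. Hence the union of the $K_T$-translates of the diagonal is a finite union of graphs of homeomorphisms. This set is closed and invariant. It is not all of $Y \times Y$, since $Y$ is infinite, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:Diagonal}
Let $C \leq G$ be normalized by $K$, with $C \not\leq K$ and $C \cap K$ finite. If $|Y| > |C \cap K|$, then $Y\up{G}$ is not minimal.
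\end{lemma}

\begin{proof}
Put $L = CK$. Let $Z$ be the set of $x \in Y\up{L}$ such that all the points $(c^{-1}x)|K$, for $c \in C$, lie in a single $(C \cap K)$-orbit. This set is closed and $C$-invariant. It is $K$-invariant because $K$ normalizes both $C$ and $C \cap K$, and
\[ (c^{-1}kx)|K = k \cdot \big( ((k^{-1}ck)^{-1}x)|K \big). \]
Choose a transversal of $L/K$ inside $C$. Taking the same point of $Y$ in every coordinate shows that $Z \neq \emptyset$. Taking points from different $(C \cap K)$-orbits in two coordinates shows that $Z \neq Y\up{L}$. So $Z\up{G}$ is a proper subshift of $Y\up{G}$.
\end{proof}

\begin{corollary}
\label{cor:None}
Let $n \geq 2$. Let $G$ be $\GL_n(\Q)$, or $\SL_n(k)$ for a countable field $k$ of infinite transcendence degree. Then every minimal sofic shift on $G$ is a singleton.
\end{corollary}

\begin{proof}
In the first case, a sofic shift is a free extension from some $K = \GL_n(\Z[1/N])$. Let $C$ be generated by the scalar matrix $pI$, for a prime $p$ not dividing $N$. In the second case, it is a free extension from $K = \SL_n(k_0)$ for a finitely generated subfield $k_0$. Take $\xi \in k$ transcendental over $k_0$, and let $C$ be the kernel of the map $\SL_n(k_0[\xi]) \to \SL_n(k_0)$ given by $\xi \mapsto 0$. In both cases $C \cap K$ is trivial, and Lemma~\ref{lem:Diagonal} applies.
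\end{proof}

\section{Strongly irreducible subshifts}

In this section and the next, $K$ is a countably infinite group with a proper, left-invariant, integer-valued metric $d$. The closed ball of radius $r$ around the identity is $B_r$. A set is \emph{$r$-separated} if its distinct points are at distance greater than $r$. In statements about algorithms, $K$ is finitely generated with decidable word problem, and $d$ is a word metric.

A subshift $X \subseteq A^K$ is \emph{$s$-irreducible} if, whenever $x, x' \in X$ and $E, E' \subseteq K$ satisfy $d(E,E') > s$, some point of $X$ agrees with $x$ on $E$ and with $x'$ on $E'$. By induction and compactness, one can then prescribe points of $X$ on countably many sets at pairwise distance greater than $s$. A subshift is \emph{strongly irreducible} if it is $s$-irreducible for some $s$.

Let $V \subseteq K \setminus \{1\}$ be finite and symmetric. Consider the graph on $K$ with edges $\{h, hv\}$ for $v \in V$. We write $\Max(V) \subseteq \{0,1\}^K$ for the subshift of its maximal independent sets.

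\begin{definition}
A subshift is \emph{elementary} if it is the image, under a block map, of a finite product of subshifts of the form $\Max(V)$.
\end{definition}

Elementary subshifts have finite descriptions, and they are closed under finite products and block maps.

\begin{lemma}
\label{lem:Elementary}
Elementary subshifts are strongly irreducible. From a description of one, we can compute an irreducibility constant and all the sets $\lang_F$.
\end{lemma}

\begin{proof}
Both properties pass to products and to images under block maps, so we consider $\Max(V)$ with $V \subseteq B_u$. Let $I \in \Max(V)$ and $E \subseteq K$. Every point of $E \setminus I$ has a neighbor in $I \cap EB_u$. Hence every independent set containing $I \cap EB_u$ agrees with $I$ on $E$.

If $I' \in \Max(V)$ and $d(E,E') > 3u$, then $(I \cap EB_u) \cup (I' \cap E'B_u)$ is independent. Extending it to a maximal independent set proves $3u$-irreducibility. Likewise, $P \subseteq F$ belongs to $\lang_F(\Max(V))$ exactly when $P = J \cap F$ for an independent set $J \subseteq FB_u$ that contains a neighbor of each point of $F \setminus P$.
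\end{proof}

The \emph{support} of $\mu \in \{0, \ldots, m\}^K$ is the set where $\mu$ is nonzero. We think of $\mu_h = i > 0$ as an instruction to write the $i$th of $m$ given patterns at $h$. The next lemma is a version of an argument in \cite{FrSeZu22}.

\begin{lemma}
\label{lem:Stamp}
Let $X$ be $s$-irreducible and let $p_1, \ldots, p_m \in \lang_{B_\ell}(X)$. Let $M \subseteq \{0, \ldots, m\}^K$ be a $q$-irreducible subshift whose points have $(2\ell+s)$-separated supports. Say that $x$ \emph{obeys} $\mu$ if $x$ has $p_{\mu_h}$ at $h$ for every $h$ in the support of $\mu$. Then
\[ X' = \{ x \in X \;:\; x \mbox{ obeys some } \mu \in M \} \]
is a $(q + 4\ell + 3s)$-irreducible subshift. If $X$ and $M$ are decidable, then so is $X'$, uniformly in the data.
\end{lemma}

\begin{proof}
The set $X'$ is invariant, and it is closed by compactness. We make the following claim. Let $E \subseteq K$, $x \in X$ and $\mu \in M$, and suppose that $x$ has $p_{\mu_h}$ at $h$ for all $h$ in the support of $\mu$ with $d(h,E) \leq \ell + s$. Then some point of $X$ obeys $\mu$ and agrees with $x$ on $E$.

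To see this, let $\hat E$ be the union of $E$ and the balls $hB_\ell$ around these $h$. The balls $h'B_\ell$ around the other points of the support are at distance greater than $s$ from $\hat E$ and from each other. So we can prescribe $x$ on $\hat E$ and the required patterns on these balls.

Taking $E = \emptyset$ shows that $X'$ is nonempty. In general, the hypothesis of the claim depends only on the restrictions of $x$ and $\mu$ to $E^+ = EB_{2\ell+s}$. So for finite $E$, we can compute $\lang_E(X')$ from $\lang_{E^+}(X)$ and $\lang_{E^+}(M)$.

Finally, let $x^j \in X$ obey $\mu^j \in M$ for $j = 1,2$, and let $d(E_1,E_2) > q + 4\ell + 3s$. Then $d(E_1^+, E_2^+) > q+s$, so there are $x \in X$ and $\mu \in M$ that agree with $x^j$ and $\mu^j$ on $E_j^+$. Apply the claim to $E_1 \cup E_2$.
\end{proof}

Call a subgroup $H \leq K$ \emph{s-normal} if every intersection of finitely many conjugates of $H$ is infinite. The following is the ``UFO'' construction of \cite{FrSeZu22}.

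\begin{lemma}
\label{lem:UFO}
Let $H \leq K$ be s-normal and $r \in \N$. There are a finite set $E \subseteq H$ and an elementary subshift $\mathcal{I} \subseteq \{0,1\}^K$ such that every $I \in \mathcal{I}$ is $r$-separated and meets $E$.
\end{lemma}

\begin{proof}
Choose a finite set $W \subseteq \bigcap_{b \in B_r} bHb^{-1}$ with $|W| > |B_r|$, and put
\[ U = \bigcup_{b \in B_r} b^{-1}W^{-1}Wb, \qquad E = WU, \qquad \mathcal{I} = \Max((B_r \cup U) \setminus \{1\}). \]
Both $W$ and $U$ lie in $H$. Suppose that $I \in \mathcal{I}$ misses $E$. By maximality, $I$ meets $w(B_r \cup U)$ for every $w \in W$, so $wb \in I$ for some $b \in B_r$. Two distinct elements $w, w'$ have the same $b$. Then $wb$ and $w'b$ are adjacent points of $I$, a contradiction.
\end{proof}

Our last preliminary lemma uses the local lemma in the manner of Bernshteyn \cite{Be20}. For a finite symmetric set $N \ni 1$ in a group, call a set \emph{$N$-sparse} if $g^{-1}g' \notin N$ for all distinct $g, g'$ in it.

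\begin{lemma}
\label{lem:LLL}
Let $S$ be a countably infinite group, and let $N \subseteq S$ be finite and symmetric with $1 \in N$. There are $N$-sparse sets $P, \Lambda \subseteq S$, with $P$ finite, such that $\Lambda$ meets $gP$ for every $g \in S$.
\end{lemma}

\begin{proof}
Take $P$ of a large size $a$ such that the sets $pN$, for $p \in P$, are pairwise disjoint. Color $S$ with independent fair bits. Let $\Lambda$ be the set of those $g$ that are the only point of $gN$ with color $1$. Both $P$ and $\Lambda$ are $N$-sparse.

The event $\Lambda \cap gP = \emptyset$ has probability $(1 - 2^{-|N|})^a$ and depends only on the bits in $gPN$. So it shares bits with at most $(a|N|)^2$ of these events. For large $a$ we have $4(a|N|)^2(1-2^{-|N|})^a \leq 1$. By the Lov\'asz local lemma \cite{AlSp16} and compactness, some coloring avoids all the events.
\end{proof}

\section{Markers for several embeddings}

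\begin{definition}
Injective homomorphisms $\phi_1, \ldots, \phi_m : S \to K$ are \emph{independent} if
\begin{enumerate}
\item each $\phi_i(S)$ is s-normal in $K$, and
\item for all $i \neq j$ and $c \in K$, the subgroup $\{g \in S : \phi_i(g)c = c\phi_j(g)\}$ has infinite index in $S$.
\end{enumerate}
\end{definition}

\begin{definition}
An \emph{$r$-marker system} for $\phi_1, \ldots, \phi_m$ is a pair $(M,D)$. Here $M \subseteq \{0, \ldots, m\}^K$ is an elementary subshift whose points have $r$-separated supports, and $D \subseteq S$ is a finite set such that
\[ \forall \mu^1, \ldots, \mu^m \in M \;\; \exists g \in D \;\; \forall i: \quad \mu^i_{\phi_i(g)} = i. \]
\end{definition}

If $(M,D)$ is an $r$-marker system, then so is $(M,gD)$ for every $g \in S$. To see this, apply the definition to the points $\phi_i(g)^{-1}\mu^i$.

\begin{lemma}
\label{lem:Markers}
Independent homomorphisms $\phi_1, \ldots, \phi_m$ have an $r$-marker system for every $r \in \N$.
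\end{lemma}

\begin{proof}
We use induction on $m$, for all $r$ at once. For $m = 0$, take $M = \{0^K\}$ and $D = \{1\}$. Now let $m \geq 1$, so that $S$ is infinite.

The plan is to write the symbol $m$ on the whole $\phi_m$-image of a set that works for the first $m-1$ coordinates. This image has to be $r$-separated, which we arrange in Step~1. The new symbols erase old ones near them, so in Step~2 we provide spare copies of the set.

\medskip
\emph{Step 1: there is an $r$-marker system $(M_1,D_1)$ for $\phi_1, \ldots, \phi_{m-1}$ such that $\phi_m(D_1)$ is $r$-separated.}

Apply Lemma~\ref{lem:LLL} to the finite set $N = \bigcup_{i \leq m} \phi_i^{-1}(B_r)$ to obtain $P$ and $\Lambda$. All the sets $\phi_i(P)$ and $\phi_i(\Lambda)$ are $r$-separated. Choose $u$ with $\phi_i(P) \subseteq B_u$ for all $i$. By induction, there is an $(r+2u)$-marker system $(M_0,D_0)$ for $\phi_1, \ldots, \phi_{m-1}$.

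In each point of $M_0$, replace every nonzero symbol $i$, at position $h$, by copies of $i$ on the set $h\phi_i(P)$. The sets arising from different positions are at distance greater than $r$. So this is a block map, and its image $M_1$ is an elementary subshift with $r$-separated supports.

Put $D_1 = D_0P \cap \Lambda$. Given $\mu^1, \ldots, \mu^{m-1} \in M_1$, there is $g \in D_0$ such that $\mu^i$ equals $i$ on all of $\phi_i(gP)$, for each $i < m$. The set $gP$ meets $\Lambda$, and hence meets $D_1$. This proves Step~1.

\medskip
\emph{Step 2: there are $g_1, \ldots, g_{2m-1} \in S$ such that $D_2 = \bigcup_l g_lD_1$ has the following properties.
\begin{enumerate}
\item[(a)] The set $\phi_m(D_2)$ is $r$-separated.
\item[(b)] For each $i < m$ and $c \in K$, at most two indices $l$ satisfy
\[ d\big(\phi_i(g_lD_1),\, c\,\phi_m(D_2)\big) \leq r. \]
\end{enumerate}}

For $i < m$, define the finite sets
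\[ Q_i = \phi_i(D_1)\, B_r\, \phi_m(D_1)^{-1}, \qquad Z^i_{l,l'} = \phi_i(g_l)\, Q_i\, \phi_m(g_{l'})^{-1}. \]
Then $d(\phi_i(g_lD_1), c\,\phi_m(g_{l'}D_1)) \leq r$ if and only if $c \in Z^i_{l,l'}$. We choose the elements $g_n$ in order, subject to two requirements:
\begin{itemize}
\item $d(\phi_m(g_nD_1), \phi_m(g_lD_1)) > r$ for all $l < n$;
\item for all $i < m$, each $Z^i_{l,l'}$ with $\max(l,l') = n$ is disjoint from each $Z^i_{j,j'}$ with $\max(j,j') < n$.
\end{itemize}
By injectivity, the first requirement excludes finitely many values of $g_n$. So do the instances of the second in which only one of $l, l'$ equals $n$. The instances with $l = l' = n$ exclude the solutions $g$ of finitely many equations $\phi_i(g)\,q\,\phi_m(g)^{-1} = z$. The solution set of such an equation is either empty or a coset of $\{g : \phi_i(g)q = q\phi_m(g)\}$, which has infinite index. By B.~H.~Neumann's lemma \cite{Ne54}, a group is not a finite union of cosets of subgroups of infinite index. So $g_n$ can be chosen.

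Property (a) follows from the first requirement and Step~1. For (b), fix $i$ and $c$. All pairs $(l,l')$ with $c \in Z^i_{l,l'}$ have the same maximum, say $n$. Suppose that two indices $j < l < n$ both occur as first entries. Then $Z^i_{j,n}$ meets $Z^i_{l,n}$. Multiplying on the right by $\phi_m(g_ng_1^{-1})$, we find that $Z^i_{j,1}$ meets $Z^i_{l,1}$, against the choice of $g_l$. So at most one index other than $n$ occurs.

\medskip
\emph{Step 3: the marker system.}

Choose $v$ with $\phi_i(D_2) \subseteq B_v$ for all $i \leq m$. We apply Lemma~\ref{lem:UFO} to $\phi_m(S)$. It gives a finite set $E \subseteq S$ and an elementary subshift $\mathcal{I}$ of $(4v+2r)$-separated sets, each of which meets $\phi_m(E)$. For $\mu \in M_1$ and $I \in \mathcal{I}$, define $\nu \in \{0, \ldots, m\}^K$ by
\[ \nu_h = \begin{cases}
m & \mbox{if } h \in I\phi_m(D_2), \\
0 & \mbox{if } 0 < d(h, I\phi_m(D_2)) \leq r, \\
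\mu_h & \mbox{otherwise.}
\end{cases} \]
This is a block map on $M_1 \times \mathcal{I}$, so its image $M$ is elementary. The set $I\phi_m(D_2)$ is $r$-separated, by (a) and the separation of $I$. Hence the support of $\nu$ is $r$-separated. We show that $(M, ED_2)$ is a marker system.

Let $\nu^1, \ldots, \nu^m \in M$, where $\nu^i$ comes from $(\mu^i, I^i)$. Choose $e \in E$ with $\phi_m(e) \in I^m$. Then $\nu^m$ equals $m$ on all of $\phi_m(eD_2)$.

Let $i < m$. If $c \in I^i$ and $d(\phi_i(eD_2), c\,\phi_m(D_2)) \leq r$, then $d(\phi_i(e), c) \leq 2v + r$. By the separation of $I^i$, there is at most one such $c$. If there is one, apply (b) to $\phi_i(e)^{-1}c$. In either case, $\nu^i$ and $\mu^i$ agree on $\phi_i(eg_lD_1)$ for all but at most two indices $l$.

There are $2m-1$ indices and only $m-1$ values of $i$. So for some $l$ this agreement holds for all $i < m$. Since $(M_1, eg_lD_1)$ is a marker system, there is $g \in eg_lD_1$ with $\nu^i_{\phi_i(g)} = \mu^i_{\phi_i(g)} = i$ for all $i < m$. As $g \in eD_2$, we also have $\nu^m_{\phi_m(g)} = m$.
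\end{proof}

\section{Minimality of free extensions}

\begin{lemma}
\label{lem:Independent}
Suppose that $C(G,K) \leq K \neq G$, and that the cosets $t_1K, \ldots, t_mK$ are distinct. Then the homomorphisms $\phi_i : K_T \to K$ of \eqref{eq:Action} are independent.
\end{lemma}

\begin{proof}
Since $C(G,K) \neq G$, all the groups $K_{T'}$ are infinite. Any intersection of finitely many conjugates of $\phi_i(K_T) = K_{t_i^{-1}T}$ is such a group, so $\phi_i(K_T)$ is s-normal.

Let $i \neq j$ and $c \in K$. The equation $\phi_i(g)c = c\phi_j(g)$ says that $\phi_j(g)$ commutes with $t_j^{-1}t_ic$. This element lies outside $K$, and hence outside $C(G,K)$. So its centralizer in $\phi_j(K_T) = K_{t_j^{-1}T}$ has infinite index.
\end{proof}

\begin{theorem}
\label{thm:Construction}
Suppose that $C(G,K) \leq K \neq G$. Let $X \subseteq A^K$ be a strongly irreducible subshift with at least two points, and let $F \subseteq K$ be finite. Then there is an infinite subshift $Y \subseteq X$ such that $\lang_F(Y) = \lang_F(X)$ and $Y\up{G}$ is strongly minimal.

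If $G$ is computable, $K$ is finitely generated and $X$ is decidable, then $Y$ can be taken decidable.
\end{theorem}

\begin{proof}
A \emph{task} is a tuple $(t_1, \ldots, t_m; p_1, \ldots, p_m)$, where $m \geq 1$, $t_i \in G$, and each $p_i$ is a pattern over $A$ on a finite subset of $K$. Enumerate all tasks. We construct strongly irreducible subshifts $X = X_1 \supseteq X_2 \supseteq \cdots$ and radii $\rho_1 < \rho_2 < \cdots$ with $F \subseteq B_{\rho_1}$, such that
\begin{equation}
\label{eq:Keep}
\lang_{B_{\rho_n}}(X_{n+1}) = \lang_{B_{\rho_n}}(X_n) \quad \mbox{and} \quad |\lang_{B_{\rho_n}}(X_n)| > n.
\end{equation}

Suppose that $X_n$ is given. It has at least two points, and it is $s$-irreducible for some $s$. So two different symbols can be placed at will on any $s$-separated set. As $K$ is infinite, we can choose $\rho_n$ large enough for the inequality in \eqref{eq:Keep}.

Consider the $n$th task. If two of the cosets $t_iK$ coincide, or some $p_i$ does not appear in $X_n$, put $X_{n+1} = X_n$. Otherwise, use strong irreducibility to extend the $p_i$ to patterns $p_i' \in \lang_{B_\ell}(X_n)$ on a common ball, so that $p_1'$ contains a translate of every pattern in $\lang_{B_{\rho_n}}(X_n)$. By Lemmas~\ref{lem:Markers} and~\ref{lem:Independent}, there is a $(2\ell+s)$-marker system $(M,D)$ for the homomorphisms of \eqref{eq:Action}. Let $X_{n+1}$ be the subshift given by Lemma~\ref{lem:Stamp} for $X_n$, $M$ and the $p_i'$.

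Every point of $M$ contains the symbol $1$, so $p_1'$ appears in $X_{n+1}$. This gives \eqref{eq:Keep}. By the definition of a marker system,
\begin{equation}
\label{eq:Hit}
\forall x^1, \ldots, x^m \in X_{n+1} \;\; \exists g \in D \;\; \forall i: \quad x^i \mbox{ has } p_i \mbox{ at } \phi_i(g).
\end{equation}

Put $Y = \bigcap_n X_n$. By \eqref{eq:Keep} and compactness, $\lang_{B_{\rho_n}}(Y) = \lang_{B_{\rho_n}}(X_n)$ for all $n$. So $Y$ is infinite and $\lang_F(Y) = \lang_F(X)$. Now let $t_1, \ldots, t_m$ lie in distinct cosets, and let $p_1, \ldots, p_m$ appear in $Y$. Then \eqref{eq:Hit} holds for the corresponding task. It says that every point of $Y^m$ is moved into the product of the cylinders of the $p_i$ by some element $g^{-1} \in K_T$. Hence the action \eqref{eq:Action} is minimal.

It remains to carry out a stage algorithmically under the additional hypotheses. We keep an irreducibility constant and a decision procedure for $X_n$. With these we find $\rho_n$, test whether the $p_i$ appear, and find $\ell$ and the $p_i'$. We then run two searches in parallel.
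\begin{itemize}
\item The first looks for $i \neq j$ with $t_i^{-1}t_j \in K$.
\item The second looks for a description of an elementary subshift $M$, a finite set $D \subseteq G$, and words in the generators of $K$ representing all the elements $t_i^{-1}gt_i$ for $g \in D$, such that $(M,D)$ is a $(2\ell+s)$-marker system.
\end{itemize}
Being a marker system depends only on the patterns of $M$ on $B_{2\ell+s}$ and on the sets $\phi_i(D)$. So it can be tested, by Lemma~\ref{lem:Elementary}. We have shown that one of the searches succeeds. If the first finishes first, put $X_{n+1} = X_n$. Otherwise, use the marker system found, and update the data with Lemma~\ref{lem:Stamp}. The verification above applies in either case. Since $\lang_{B_{\rho_n}}(Y) = \lang_{B_{\rho_n}}(X_n)$, the subshift $Y$ is decidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Criterion}]
Theorem~\ref{thm:Construction}, applied to a full shift, shows that (i) implies (ii). The converse is Lemma~\ref{lem:Necessary}, and we have seen that (ii) implies (iii). If $C(G,K) \cap K$ is finite, then (iii) implies (i) by Lemma~\ref{lem:Diagonal} with $C = C(G,K)$.
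\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sofic}]
Theorem~\ref{thm:Construction} gives an infinite decidable subshift $Y$ with $Y\up{G}$ minimal. If $K$ is self-simulable, then $Y$ is sofic, and hence so is $Y\up{G}$. In general, the pullback of $Y$ to $K \times \Z^2$ is sofic by Lemma~\ref{lem:Pullback}. Its free extension to $G \times \Z^2$ is the pullback of $Y\up{G}$, which is minimal.
\end{proof}

\begin{corollary}
\label{cor:Retract}
Let $K$ be an infinite ICC proper subgroup of a countable group $G$, commensurated by $G$. Some infinite $K$-subshift has a minimal free extension to $G$ if and only if $K$ is not a retract of any subgroup $L$ with $K \lneq L \leq G$.
\end{corollary}

\begin{proof}
If there is such a retraction, apply Lemma~\ref{lem:Diagonal} to its kernel. For the converse, the normal subgroup $C = C(G,K)$ meets $K$ trivially, so $K$ is a retract of $CK$. If there is no retraction from a strictly larger subgroup, then $C$ is trivial, and Theorem~\ref{thm:Criterion} applies.
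\end{proof}

Following \cite{Sa25}, a $K$-system has \emph{minimal $\Phi$-joinings} if the product of its twists by the automorphisms in $\Phi$ is minimal.

\begin{corollary}
\label{cor:Joinings}
Let $K$ be countably infinite, and let $\Phi \leq \Aut(K)$ be countable and nontrivial. There is an infinite $K$-subshift with minimal $\Phi$-joinings if and only if no nonidentity element of $\Phi$ agrees with an inner automorphism on a finite-index subgroup of $K$.
\end{corollary}

\begin{proof}
For $G = K \rtimes \Phi$ we have $K_T = K$ for all $T$. The two statements are then (ii) and (i) of Theorem~\ref{thm:Criterion}.
\end{proof}

\section{Minimal sofic shifts on linear groups}

Let $k$ be an infinite finitely generated field and let $n \geq 4$. Let $R \subseteq k$ be a finitely generated subring with field of fractions $k$. For $i \neq j$, write $e_{ij}(a)$ for the elementary matrix with $a$ in position $(i,j)$. Let $E_n(R)$ be the group generated by these matrices for $a \in R$. In the next two lemmas,
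\[ G = \SL_n(k), \qquad K = E_n(R) \cdot Z(G), \]
where the center $Z(G)$ is a finite group of scalar matrices.

\begin{lemma}
\label{lem:EnSelfSim}
The group $K$ is finitely generated and self-simulable.
\end{lemma}

\begin{proof}
Let $R_0 \ni 1$ be a finite generating set of the ring $R$. Consider the following matrices:
\begin{itemize}
\item $e_{ij}(a)$, where $a \in R_0$ and $\{i,j\}$ is disjoint from $\{1,2\}$ or from $\{3,4\}$;
\item $u = e_{13}(1)e_{24}(1)$ and its transpose;
\item the elements of $Z(G)$.
\end{itemize}
The group $K'$ that they generate is closed under transposition. It contains $e_{12}(1)\,u\,e_{12}(-1)\,u^{-1} = e_{14}(1)$. So it contains $e_{ij}(1)$ and $e_{ji}(1)$ for all edges $\{i,j\}$ of a connected graph on $\{1, \ldots, n\}$. The products $e_{ij}(1)e_{ji}(-1)e_{ij}(1)$ are signed transpositions, so $K'$ contains every permutation matrix up to signs. Conjugating $e_{12}(a)$, we get $e_{ij}(a) \in K'$ for all $i \neq j$ and $a \in R_0$. The relations $[e_{ij}(a), e_{jl}(b)] = e_{il}(ab)$ now give $K' = K$.

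A finitely generated field is computable, so $G$ is computable and $K$ is recursively presented. The ring $R$ contains $\Z$ or a polynomial ring $\mathbb{F}_p[\xi]$. Hence $E_2(R)$ contains $\SL_2(\Z)$ or $\SL_2(\mathbb{F}_p[\xi])$, and so it contains a free group $H$ of rank two. Put
\[ \Delta = \{ \mathrm{diag}(a, b, I_{n-4}) \;:\; a, b \in H \} \cong H \times H. \]
Each generator listed above centralizes $H \times 1$, or $1 \times H$, or the diagonal copy of $H$. So parts (a) and (b) of Lemma~\ref{lem:SelfSim} apply.
\end{proof}

\begin{lemma}
\label{lem:EnCentralizer}
We have $C(G,K) = Z(G)$.
\end{lemma}

\begin{proof}
We begin with a computation due to Suslin \cite{Su77}. Write $\epsilon_1, \ldots, \epsilon_n$ for the standard row vectors. Let $v$ be a column and $w$ a row over $R$, with $wv = 0$. We claim that
\begin{equation}
\label{eq:Suslin}
I + b\,v_l\, vw \in E_n(R) \qquad \mbox{for all } b \in R \mbox{ and all } l.
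\end{equation}

First let $z$ be a row over $R$ with $zv = 0$ and $z_q = 0$ for some $q$. Put $v' = v - v_q\epsilon_q^{\top}$. Then
\[ I + vz = [\, I + v'\epsilon_q,\; I + \epsilon_q^{\top}z \,] \cdot (I + v_q\epsilon_q^{\top}z). \]
Each of the three matrices on the right differs from $I$ only in off-diagonal entries of a single row or column. So $I + vz \in E_n(R)$. Next, $wv = 0$ gives
\[ b\,v_l w = \sum_{p \neq l} b\,w_p(v_l\epsilon_p - v_p\epsilon_l). \]
Each summand $z$ satisfies $zv = 0$ and has a zero entry. The matrix in \eqref{eq:Suslin} is the product of the corresponding matrices $I + vz$, which proves the claim.

For $t \in G$ we have $t^{-1}e_{ij}(a)t = I + a\,vw$. Here $v \neq 0$ is the $i$th column of $t^{-1}$, $w$ is the $j$th row of $t$, and $wv = 0$. Clearing denominators and using \eqref{eq:Suslin}, we see that this matrix lies in $E_n(R)$ for all $a$ in some nonzero ideal of $R$. Since $R$ is a domain, for each finite $T$ there is a single nonzero ideal $J$ such that $e_{ij}(J) \leq K_T$ for all $i \neq j$.

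The ideal $J$ is infinite. So an element $g$ that centralizes a finite-index subgroup of $K_T$ commutes, for every $i \neq j$, with some $e_{ij}(a)$ where $a \neq 0$. It therefore commutes with all off-diagonal matrix units, and is scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SL}]
An infinite field is not finitely generated as a ring, so $G$ is not finitely generated. In particular $K \neq G$. Every element of $G$ is a product of elementary matrices, so we can choose $R$ with $F \subseteq K$. By Lemma~\ref{lem:EnCentralizer}, Theorem~\ref{thm:Construction} applies to $X = A^K$. It gives an infinite decidable subshift $Y$ such that $\lang_F(Y) = A^F$ and $Y\up{G}$ is minimal. By Lemma~\ref{lem:EnSelfSim}, $Y$ is sofic, and hence so is $Y\up{G}$.
\end{proof}

\begin{theorem}
\label{thm:Semisimple}
Let $\bG$ be a nontrivial connected semisimple algebraic group over $\Q$. Then $\bG(\Q)$ is not finitely generated, and $\bG(\Q) \times \Z^2$ admits an infinite minimal sofic shift. If $\bG$ is anisotropic over $\Q$, as $\mathrm{SO}_3$ is, then $\bG(\Q)$ itself admits one.
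\end{theorem}

\begin{proof}
Fix an embedding of $\bG$ in a general linear group. This shows that $G = \bG(\Q)$ is computable. We use the following standard facts \cite{Ma91,PlRa94}. For a finite set $\Sigma$ of primes, the group $\Gamma_\Sigma = \bG(\Z[\Sigma^{-1}])$ is finitely presented and commensurated by $G$. It is a lattice in $\bG(\R) \times \prod_{p \in \Sigma} \bG(\Q_p)$, and it is cocompact if $\bG$ is anisotropic. Call a prime $p$ \emph{good} if $\bG$ is quasi-split over $\Q_p$. Almost all primes are good, $\bG(\Q_p)$ is non-amenable for good $p$, and $\Gamma_\Sigma$ is Zariski dense as soon as $\Sigma$ contains a good prime.

If $p \notin \Sigma$ is good, then $\Gamma_{\Sigma \cup \{p\}} \neq \Gamma_\Sigma$. Indeed, $\bG(\Z_p)$ has infinite index in $\bG(\Q_p)$, and a lattice cannot lie in an open subgroup of infinite index. As $G$ is the directed union of the $\Gamma_\Sigma$, it is not finitely generated.

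Choose $\Sigma$ containing two good primes, and large enough that $K = \Gamma_\Sigma$ contains the finitely many rational points of the center of $\bG$. Every finite-index subgroup of a group $K_T$ is commensurable with $K$. It is therefore Zariski dense, since $\bG$ is connected. So $C(G,K)$ is central in $\bG$ and lies in $K$, and Theorem~\ref{thm:Sofic} applies.

Suppose that $\bG$ is anisotropic. Each of the factors $\bG(\R)$ and $\bG(\Q_p)$ has a cocompact lattice \cite{BoHa78}. Such a lattice is finitely presented, because it acts properly and cocompactly on a symmetric space or a building. The product of these lattices is quasi-isometric to $K$, and at least two of them are non-amenable. So $K$ is self-simulable by parts (a) and (c) of Lemma~\ref{lem:SelfSim}.
\end{proof}

\begin{corollary}
\label{cor:Affine}
The metabelian group $(\Q \rtimes \Q^\times) \times \Z^2$ admits an infinite minimal sofic shift.
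\end{corollary}

\begin{proof}
View $G = \Q \rtimes \Q^\times$ as the group of affine bijections of $\Q$. Let $K$ be generated by $x \mapsto 2x$ and $x \mapsto x+1$. Every conjugate of $K$ contains a positive power of each generator. For the translation this is clear. For the dilation, it holds because for each $c \in \Q$ there is $j > 0$ with $(2^j - 1)c \in \Z[1/2]$.

So every finite-index subgroup of a group $K_T$ contains a nontrivial translation and a nontrivial dilation. Only the identity commutes with both. Hence $C(G,K)$ is trivial, and Theorem~\ref{thm:Sofic} applies.
\end{proof}

\end{document}
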